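\documentclass[12pt]{amsart}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}

\begin{document}

\title{Connected Sums in Lorenz-like Templates from Layered Braids}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In \cite{Su} M. Sullivan proved that the template $L(0,-2)$ carries the sum
of any knot of $L(0,2)$ with any knot of its mirror image. His argument
follows the template through twenty-three pictures. The result also follows
from Ghrist's theorem \cite{G,GHS} that $L(0,n)$ carries every link when
$n<0$. Here we prove Sullivan's theorem by three short braid computations,
which write down the required orbit. With one more page the same
computations give Ghrist's theorem, and so composite knots for every
negative $n$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Templates, Twists and Sums}

A template is a branched surface with an expanding semi-flow. Birman and
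Williams \cite{BW} used such surfaces to study knotted periodic orbits.

\begin{defi}
The template $L(0,n)$ has one branch line and two strips, X and Y. They
leave from disjoint left and right subintervals of the branch line, and each
returns stretched over the whole of it. The strip X is untwisted and returns
in front of Y. The strip Y has $n$ half twists, counted as positive when
they have the sign of the crossing of X over Y.

As in \cite{Su}, $\tilde L(0,n)$ is the mirror image, and each symbol also
stands for the set of knot types of the periodic orbits. Knots are oriented
by the flow.
\end{defi}

Williams \cite{W} proved that for $n\ge0$ no knot of $L(0,n)$ is composite,
that is, a connected sum of two nontrivial knots. Sullivan \cite{Su} found
composite knots for all $n<0$. His main result is Theorem~\ref{main} below.
Its known proofs either cut and deform the template, or first show that the
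template carries all links. Ours does neither. It uses one Markov move and
the fact that two layers of a braid can be moved independently. Nothing is
assumed from \cite{Su}, \cite{G} or \cite{GHS}.

\subsection{Braids and Layers}

Words in the braid group $B_q$ are read from top to bottom. In $\sigma_i$
the strand in position $i$ passes in front of the one in position $i+1$. For
$r\le q$ we place $B_r$ on the first $r$ strands of $B_q$. We write
$\gamma^{[k]}$ for $\gamma$ moved $k$ places to the right, $\bar\gamma$ for
its mirror image ($\sigma_i\mapsto\sigma_i^{-1}$), and $\gamma\sim\gamma'$
when two braids have isotopic closures. Let $\Delta_r$ be the positive half
twist in $B_r$, and put
\[
  \delta_r=\sigma_1\sigma_2\cdots\sigma_{r-1},\qquad \delta_1=1 .
\]
Recall that $\delta_r^r=\Delta_r^2$ is central in $B_r$, that
$\bar\Delta_r=\Delta_r^{-1}$, and that
$\sigma_{i+1}\delta_r=\delta_r\sigma_i$ for $1\le i\le r-2$.

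Call a braid {\em layered} if its strands fall into a front family and a
back family, the front strand being on top wherever the two families cross.
The families can then be pushed into disjoint parallel slabs. Hence a
layered braid is determined by the end positions of the two families and by
the braid that each forms on its own.

\begin{defi}
Let $1\le r_1\le\dots\le r_p\le q$, with $p\ge0$. The product
$\delta_{r_1}\cdots\delta_{r_p}\in B_q$ is a {\em T-braid} \cite{BK}, and
$T_q$ is the set of these.

The {\em Lorenz braid} $\lambda(r_1,\dots,r_p)\in B_{p+q}$ is layered, with
the first $p$ strands (X-strands) in front and the last $q$ (Y-strands)
behind. There are no crossings within a family, and the $j$th X-strand ends
in position $j+r_j$, having crossed $r_j$ of the Y-strands.
\end{defi}

One example will be used repeatedly. Let $m\le t_1\le\dots\le t_m\le N$.
\begin{equation}\label{layer}
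\parbox{0.82\textwidth}{\em The braid
$\delta_{t_1}\cdots\delta_{t_m}\in B_N$ is layered. Its first $m$ strands
are in front, form the full twist $\Delta_m^2$, and end in positions
$t_j-m+j$. The other strands do not cross each other.}
\end{equation}
Indeed, the $j$th factor carries the $j$th strand from position $1$ to
position $t_j$, over all the other front strands and some back strands. Each
of the $m-j$ later factors moves it one place to the left. The front strands
thus form $\delta_m^m$.

In particular $\delta_N^m$ takes the first $m$ strands to the last $m$
positions, so
\begin{equation}\label{slide}
  \alpha\,\delta_N^m=\delta_N^m\,\alpha^{[N-m]}\qquad(\alpha\in B_m).
\end{equation}

\subsection{Orbits and Itineraries}\label{orbits}

We recall the usual coding of orbits, as in \cite{BW}. Cut $L(0,n)$ along
its branch line. A periodic orbit, other than the unknotted loop that stays
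in X, becomes a braid
\begin{equation}\label{orbit}
  (\Delta_q^n)^{[p]}\,\lambda(r_1,\dots,r_p)\in B_{p+q}.
\end{equation}

Conversely, take any braid (\ref{orbit}) and let $\pi$ be its permutation.
Each position has a periodic {\em itinerary} under $\pi$, a sequence of X's
and Y's. The return map of the template is expanding, so exactly one of its
periodic points has that itinerary. On X and on Y the two maps are monotone
in the same sense, so they order distinct itineraries in the same way.
Therefore {\em if all $p+q$ itineraries are distinct, the closure of
(\ref{orbit}) is a union of periodic orbits}.

Call the set of positions with a given itinerary a {\em bundle}. By
monotonicity a bundle is an interval, and $\pi$ maps it monotonically onto a
bundle. Suppose that $n$ is even and the closure is a knot. Then any two
points of a bundle are related by a power of $\pi$. This power maps the
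bundle increasingly onto itself, so it fixes each point. Thus in this case
the itineraries are always distinct.

\section{Composite Knots in $L(0,n)$}

We start with the correspondence of Birman and Kofman \cite{BK}. The version
with an extra braid on the Y-strands, and the description of $L(0,n)$ that
comes from it, are found in \cite{PHR}.

\begin{lem}\label{ear}
For every $\gamma\in B_q$,
\[
  \gamma^{[p]}\,\lambda(r_1,\dots,r_p)\ \sim\
  \gamma\,\delta_{r_1}\cdots\delta_{r_p}\in B_q ,
\]
by an isotopy that leaves $\gamma$ in place. The same holds with $\lambda$
and the $\delta$'s replaced by their mirror images.
\end{lem}

\begin{proof}
Let $p\ge1$ and $\lambda'=\lambda(r_2,\dots,r_p)$. The left side is
$(\gamma^{[p-1]}\lambda')^{[1]}\sigma_1\delta_{r_1}^{[1]}$. It contains
$\sigma_1$ only once, so a Markov move reduces it to
$\gamma^{[p-1]}\lambda'\delta_{r_1}$. The first $r_1$ positions at the
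bottom of $\lambda'$ belong to its first $r_1$ Y-strands. Slide
$\delta_{r_1}$ up these strands to get
$(\gamma\delta_{r_1})^{[p-1]}\lambda'$, and induct on $p$. Reflection gives
the last statement.
\end{proof}

\begin{thm}\label{dict}
For even $n$, the knots of $L(0,n)$ are exactly those knots which are
closures of braids $\Delta_q^n\tau$ with $q\ge1$ and $\tau\in T_q$. In
particular $L(0,n)\subseteq L(0,n-2)$.
\end{thm}

\begin{proof}
Combine Section~\ref{orbits} with Lemma~\ref{ear} for $\gamma=\Delta_q^n$.
(The loop in X is an unknot, which is the case $q=1$.) The inclusion, due to
Sullivan, follows from
\begin{equation}\label{down}
  \Delta_q^n\,\tau=\Delta_q^{n-2}\,(\tau\delta_q^q).
\end{equation}
\end{proof}

The next lemma is the key step: one negative full twist pays for the mirror
image of an arbitrary T-braid. The products $\alpha\bar\beta$ in it are the
braids on a template with one positive and one negative ear. The idea of
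looking for such a template inside $L(0,-2)$ comes from \cite{Su,Su2} and
\cite{G,GHS}, where it is carried out with subtemplates.

\begin{lem}\label{two}
If $\alpha,\beta\in T_m$, then $\alpha\bar\beta\sim\Delta_N^{-2}\tau$ for
some $N\ge m$ and some $\tau\in T_N$ that begins with $\alpha$.
\end{lem}

\begin{proof}
Write $\beta=\delta_{r_1}\cdots\delta_{r_p}$, and put $N=p+m$ and
$\lambda=\lambda(r_1,\dots,r_p)\in B_N$. Let $e_1<\dots<e_m$ be the
positions where the Y-strands of $\lambda$ end. The numbers $t_j=e_j+m-j$
satisfy $m\le t_1\le\dots\le t_m\le N$. Put
$\theta=\delta_{t_1}\cdots\delta_{t_m}$. Then
\[
  \delta_N^m\,\bar\lambda=\theta .
\]
To see this, use (\ref{layer}) and note that the Y-strands of $\bar\lambda$
lie in front. On both sides the first $m$ strands are in front, make one
full twist and end at $e_1,\dots,e_m$, while the other strands do not cross
each other. Now Lemma~\ref{ear} and (\ref{slide}) give
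\[
  \alpha\bar\beta\ \sim\ \alpha^{[p]}\bar\lambda
  \ =\ \alpha^{[p]}\delta_N^{-m}\theta
  \ =\ \delta_N^{-m}\alpha\theta
  \ \sim\ \Delta_N^{-2}\,\alpha\theta\delta_N^{p}.
\]
The subscripts in $\tau=\alpha\theta\delta_N^p$ never decrease, so
$\tau\in T_N$.
\end{proof}

\begin{thm}[Sullivan]\label{main}
If $K\in L(0,2)$ and $K'\in\tilde L(0,2)$, then $K\#K'\in L(0,-2)$.
\end{thm}

\begin{proof}
By Theorem~\ref{dict}, $K$ and $K'$ are the closures of
$\alpha\Delta_k^2\in B_k$ and $\bar\beta\Delta_l^{-2}\in B_l$, with
$\alpha\in T_k$ and $\beta\in T_l$. Let $m=k+l$ and consider the T-braids
\[
  \alpha'=\alpha\,\delta_m^k,\qquad
  \beta'=\beta\,\delta_{m-1}\delta_m^{l-1}.
\]
Since $\delta_{m-1}=\delta_m\sigma_{m-1}^{-1}$, we have
$\beta'=\beta\delta_m^l\sigma_k^{-1}$. Hence
\[
  \alpha'\,\overline{\beta'}
  =(\alpha\,\delta_m^k\,\bar\beta\,\bar\delta_m^{\,l})\,\sigma_k
  =(\alpha\Delta_k^2)\,(\bar\beta\Delta_l^{-2})^{[k]}\,\sigma_k .
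\]
The second equality holds by (\ref{layer}). The first $k$ strands form
$\alpha$, then pass in front of the other $l$ with a positive full twist.
Those $l$ strands, now on the left, form $\bar\beta$, then return behind the
first $k$ with a negative full twist. So the two layers come apart.

The right side consists of the braids of $K$ and $K'$, side by side and
joined by one crossing. Its closure is $K\#K'$. By Lemma~\ref{two} and
Theorem~\ref{dict} this knot is in $L(0,-2)$.
\end{proof}

For example, $k=l=2$ and $\alpha=\beta=\sigma_1$ give the square knot. Here
$\alpha'=\delta_2\delta_4^2$ and $\beta'=\delta_2\delta_3\delta_4$, so $N=7$
and $\tau=\delta_2\delta_4^4\delta_5\delta_6\delta_7^3$. This is the orbit
$X^3YX^2YXY^2X^2Y^2X^2Y$.

Theorems \ref{dict} and \ref{main} supply composite knots for all even
$n<0$. The odd cases, and sums formed with any choice of orientations, are
covered by Ghrist's theorem, which the two lemmas also yield.

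Spreading a braid word along a long band is an idea of \cite{G}, and the
passage to odd $n$ below is a braid form of Sullivan's inclusion
$L(0,-4)\subseteq L(0,-1)$. A similar uncoiling of a band is used in
\cite{PL1}. The closest recent work is that of de Paiva and Liu \cite{PL2},
who convert any braid word, in polynomial time, into a generalised T-link
(a T-braid whose last exponent may be negative). We know only the statement
of their result, and their construction may overlap with the one below.

\begin{thm}[Ghrist]\label{all}
For every $n<0$, every oriented link is isotopic to a union of periodic
orbits of $L(0,n)$.
\end{thm}

\begin{proof}
{\em Sorting the word.} By Alexander's theorem the link is the closure of a
braid in some $B_k$, $k\ge2$. Each $\Delta_k^2\sigma_i^{-1}$ equals a
positive word \cite{Ga}, so this braid can be written
$\Delta_k^{2c}\sigma_{i_1}\cdots\sigma_{i_h}$ with $c\in\mathbf Z$ and
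$h\ge1$. Put $g_1=\sigma_{i_1}\Delta_k^{2(c-h)}$ and $g_j=\sigma_{i_j}$ for
$j>1$. Let $d=hk$ and $m=d+k$, and let $\rho=\lambda(k,\dots,k)\in B_m$,
with $d$ entries. The braid $\rho$ permutes $h+1$ blocks of $k$ strands
cyclically, moving each of the first $h$ one block to the right. Set
\[
  \omega=g_1\,g_2^{[k]}\cdots g_h^{[(h-1)k]}\,\rho .
\]
Slide all the $g_j$ forward along the closed braid into the last block. With
Lemma~\ref{ear} this gives
\[
  \omega\ \sim\ (g_1\cdots g_h)^{[d]}\rho
  \ \sim\ g_1\cdots g_h\,\delta_k^{d}
  \ =\ \Delta_k^{2c}\sigma_{i_1}\cdots\sigma_{i_h}.
\]
Now substitute in $\omega$ the identities
$\sigma_i=\delta_i^{-1}\delta_{i+1}$, $\Delta_k^2=\delta_k^k$ and
$\rho=\delta_d^{-d}\delta_m^d$, the last of which comes from (\ref{layer}).
The subscripts appear in nondecreasing order, so
\[
  \omega=\delta_1^{s_1}\delta_2^{s_2}\cdots\delta_m^{s_m},
  \qquad s_r\in\mathbf Z .
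\]

{\em Making the exponents positive.} Choose $e>0$ with $s_r+er>0$ for all
$r$, and define two elements of $T_m$ by
\[
  \alpha=\delta_1^{s_1+e}\delta_2^{s_2+2e}\cdots\delta_m^{s_m+me},\qquad
  \beta=\delta_1^{e}\delta_2^{2e}\cdots\delta_m^{me}.
\]
Each $\delta_r^{re}=\Delta_r^{2e}$ commutes with all of $B_r$. Therefore
$\alpha=\beta\omega$ and $\bar\beta=\beta^{-1}$, and so
$\omega\sim\alpha\bar\beta$. By Lemma~\ref{two} the link is the closure of
$\Delta_N^{-2}\tau$, where $\tau\in T_N$ begins with $\alpha$.

{\em Changing $n$.} By (\ref{down}) we may replace the exponent $-2$ by any
even $n<0$, at the cost of lengthening $\tau$. To reach odd $n$, let
$\mu=\lambda(N,\dots,N)\in B_{2N}$, with $N$ entries, so that
$\Delta_{2N}=\Delta_N\Delta_N^{[N]}\mu$. For any $\eta\in B_N$, sliding onto
the last $N$ strands and then using Lemma~\ref{ear} gives
\[
  \Delta_{2N}^{-1}\,\eta
  =\Delta_N^{-1}(\Delta_N^{-1})^{[N]}\bar\mu\,\eta
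  \ \sim\ (\Delta_N^{-2}\eta)^{[N]}\bar\mu
  \ \sim\ \Delta_N^{-4}\eta .
\]
Taking $\eta=\tau\delta_N^N\in T_{2N}$ settles $n=-1$, and (\ref{down})
gives the other odd $n<0$. In every case the link is the closure of
$\Delta_q^n\delta_{r_1}\cdots\delta_{r_p}$, where the T-braid begins with
$\alpha$. By Lemma~\ref{ear} it is the closure of (\ref{orbit}).

{\em Separating the itineraries.} It remains to see that all bundles are
single points. Mark the $m$ strands at the top of $\alpha$. Every component
of the closure of $\alpha\bar\beta$ bears a mark. The later moves carry
$\alpha$ along as a whole, and the last use of Lemma~\ref{ear} leaves the
marks on the first $m$ Y-strands of $\lambda(r_1,\dots,r_p)$. So every
component runs through one of these strands.

If a bundle had two or more points, some image of it under $\pi$ would
therefore run along the $i$th and $(i+1)$st Y-strands of $\lambda$, for some
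$i\le m$. But $\delta_i$ occurs in $\alpha$, so $i=r_j$ for some $j$, and
the $j$th X-strand ends between these two. The next image of the bundle
would not be an interval, which is impossible.
\end{proof}

\end{document}
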